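\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{oss}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uvec}{\mathbf{u}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\qvec}{\mathbf{q}}
\newcommand{\fvec}{\mathbf{f}}
\newcommand{\gvec}{\mathbf{g}}
\newcommand{\hvec}{\mathbf{h}}
\newcommand{\nvec}{\mathbf{n}}
\newcommand{\Kvec}{\mathbf{K}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short construction of global strong solutions to\\ nonlocal Cahn-Hilliard-Hele-Shaw systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Cavaterra, Frigeri and Grasselli proved that the nonlocal Cahn-Hilliard-Hele-Shaw system with singular potential, degenerate mobility and variable viscosity has global strong solutions in two and three dimensions. We give a short proof of their theorem, under weaker assumptions and with slightly better time integrability. It consists of one weighted estimate for Darcy's law and one Galerkin scheme, in which the diffusive flux obeys a linear differential inequality. No fixed point, continuation argument or regularization of the potential is needed. The weighted estimate also shows that, for the logarithmic potential and the usual degenerate mobility, weak solutions are unique in both dimensions, with no condition on the H\"older exponent of the pressure.
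\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded domain with smooth boundary $\Gamma$ and outward normal $\nvec$. A mixture of two incompressible fluids in a Hele-Shaw cell, or in a porous medium, can be modeled by
\begin{align*}
&\eta(\varphi)\uvec+\nabla p=\mu\nabla\varphi\,,\qquad \dive\uvec=0\,,\\
&\varphi_t+\uvec\cdot\nabla\varphi=\dive(m(\varphi)\nabla\mu)\,,\qquad \mu=F'(\varphi)-J\ast\varphi
\end{align*}
in $Q_T:=\Omega\times(0,T)$. The unknowns are the concentration difference $\varphi\in[-1,1]$, the velocity $\uvec$ and the pressure $p$. The viscosity $\eta$, the mobility $m$, the potential $F$ and the kernel $J$ are given, and convolutions are taken over $\Omega$. This is the model of \cite{LLG} with the nonlocal free energy of \cite{GL}. The reference case is
\begin{equation}\label{ref}
F(s)=\frac{\vartheta}{2}\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)\,,\qquad m(s)=1-s^2\,,
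\end{equation}
in which $\lambda:=mF''$ equals the constant $\vartheta>0$.

Set $B(s):=\int_0^s\lambda(\sigma)\,d\sigma$. Since $\mu\nabla\varphi=\nabla(F(\varphi)-\varphi\,J\ast\varphi)+\varphi\,\nabla J\ast\varphi$, a change of pressure turns the problem with no-flux boundary conditions into
\begin{align}
&\eta(\varphi)\uvec+\nabla\pi=\varphi\,\nabla J\ast\varphi\,,\qquad \dive\uvec=0 &&\text{in }Q_T\,,\label{S1}\\
&\varphi_t+\uvec\cdot\nabla\varphi=\dive\qvec\,,\qquad \qvec=\nabla B(\varphi)-m(\varphi)\nabla J\ast\varphi &&\text{in }Q_T\,,\label{S2}\\
&\uvec\cdot\nvec=\qvec\cdot\nvec=0 &&\text{on }\Gamma\times(0,T)\,,\label{S3}\\
&\varphi(0)=\varphi_0 &&\text{in }\Omega\,.\label{S4}
\end{align}
Strong solutions are defined in \cite{CFG} through this formulation.

For the local version of the model, global strong solutions with large data are obtained in \cite{Gio} in dimension two. The nonlocal system with constant viscosity and mobility was solved in both dimensions in \cite{DPGG}. Variable viscosity and degenerate mobility were then treated by Cavaterra, Frigeri and Grasselli \cite{CFG}. Their main result, \cite[Theorem 4.1]{CFG}, is the existence of global strong solutions to \eqref{S1}-\eqref{S4} for $d=2,3$.

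The proof in \cite{CFG} is the only one we know of. It starts from a theory of \eqref{S2} with prescribed velocity, which refines \cite{FGGS,FGR} and involves regularizing $m$ and $F$ and discretizing time. The velocity is estimated by combining De Giorgi's theorem with fractional Gagliardo-Nirenberg inequalities, trace estimates and a singular integral bound. Schauder's theorem gives a local solution, which is then continued. If $d=3$ and $\lambda$ is not constant, the argument is repeated for a Leray-$\alpha$ regularization, using $L^p$ resolvent estimates for the Stokes operator.

Here we prove the theorem directly, from two observations. The first is that the Darcy velocity generated by any measurable $\varphi$ with $|\varphi|\le1$ satisfies
\begin{equation}\label{key0}
\|v\uvec\|_{L^2(\Omega)}\le C\|v\|_{L^2(\Omega)}^{\alpha}\|v\|_{H^1(\Omega)}^{1-\alpha}\,,\qquad\forall v\in H^1(\Omega)\,,
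\end{equation}
with $\alpha\in(0,1)$ and $C$ independent of $\varphi$. Convection is therefore a lower order term, with constants that do not depend on the solution. The second is that a Galerkin scheme can be arranged so that the approximate flux is tangent to $\Gamma$, its divergence is an admissible test function, and its curl is of lower order. Together they give
\[
\frac{d}{dt}\|\qvec\|_{L^2(\Omega)}^2+c\,\|\qvec\|_{H^1(\Omega)}^2\le C\big(1+\|\qvec\|_{L^2(\Omega)}^2\big)
\]
for the approximate solutions of the coupled system, and a single passage to the limit suffices.

Several ingredients have precedents. The idea of applying De Giorgi's theorem to the pressure is due to \cite{CFG}. The functional $\Phi$ used there, following \cite{FGGS}, differs from $\|\qvec\|_{L^2(\Omega)}^2$ by a bounded term. Our proof of \eqref{key0} is a global variant of a classical weighted Caccioppoli argument (see \cite[Chapter 4]{LU}), and the H\"older continuity of the electric potential plays a similar role in the thermistor problem (see \cite{YL}). Approximating the flux in a space whose divergences lie in the scalar trial space is the principle of mixed finite element methods (see \cite{DR,RT}).

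Section \ref{sec:not} lists the classical linear results that we use. No result of \cite{CFG,FGGS,FGR} is needed. Section \ref{sec:strong} contains the main theorem and its complete proof. In Section \ref{sec:weak} we deduce existence and uniqueness results for weak solutions. Section \ref{sec:rem} contains some final comments.

\section{Notation and preliminary results}\label{sec:not}

Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, and let $V_0$ consist of the functions in $V$ with zero mean. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\|\cdot\|_V$ for the $H^1(\Omega)$ norm, of scalars, vectors and matrices alike. We use the orthogonal decomposition
\[
H^d=G_{div}\oplus\nabla V\,,\qquad G_{div}:=\{\vvec\in H^d:\ (\vvec,\nabla\psi)=0\ \ \forall\psi\in V\}\,,
\]
and set $V_{div}:=G_{div}\cap V^d$. If $\vvec\in H^d$ and $\dive\vvec\in H$, the condition $\vvec\cdot\nvec=0$ means that $(\vvec,\nabla\psi)=-(\dive\vvec,\psi)$ for all $\psi\in V$.

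In both dimensions, $\curl\vvec$ is the matrix $(\partial_iv_j-\partial_jv_i)$ and $\mathbf{a}\wedge\mathbf{b}$ is the matrix $(a_ib_j-a_jb_i)$. By approximation with smooth functions,
\begin{equation}\label{curl}
\curl(a\nabla p)=\nabla a\wedge\nabla p\quad\text{in }\mathcal{D}'(\Omega)\,,\qquad\forall a,p\in V\,.
\end{equation}

We need three textbook results. The first is De Giorgi's theorem for the Neumann problem (see \cite[Chapter 9, Theorem 18.3]{DiB}; in \cite[Proposition 3.6]{Nit} it is deduced by reflection from the interior estimate \cite[Theorem 8.24]{GT}).

\begin{prop}\label{DG}
Let $0<a_1\le a_2$. There exist $\alpha\in(0,1)$ and $C>0$, depending only on $\Omega$, $a_1$, $a_2$, with the following property. If $a:\Omega\to[a_1,a_2]$ is measurable, $\hvec\in L^\infty(\Omega)^d$, and $p\in V_0$ satisfies $(a\nabla p,\nabla\psi)=(\hvec,\nabla\psi)$ for all $\psi\in V$, then
$\|p\|_{C^\alpha(\overline\Omega)}\le C\|\hvec\|_{L^\infty(\Omega)}$.
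\end{prop}

The second is the div-curl inequality of Friedrichs and Gaffney (see \cite[Appendix I, Proposition 1.4]{T}). It does not require $\Omega$ to be simply connected.

\begin{prop}\label{FG}
Let $\vvec\in H^d$ satisfy $\dive\vvec\in H$, $\curl\vvec\in H^{d\times d}$ and $\vvec\cdot\nvec=0$. Then $\vvec\in V^d$ and, with $C$ depending only on $\Omega$,
\[
\|\vvec\|_V\le C\big(\|\vvec\|+\|\dive\vvec\|+\|\curl\vvec\|\big)\,.
\]
\end{prop}

The third is the Gagliardo-Nirenberg inequality (see \cite{Nir})
\begin{equation}\label{GN}
\|\nabla v\|_{L^4(\Omega)}^2\le C\|v\|_{L^\infty(\Omega)}\|v\|_{H^2(\Omega)}\,,\qquad\forall v\in H^2(\Omega)\,.
\end{equation}

\section{Existence of strong solutions}\label{sec:strong}

We work under the following assumptions.

\begin{description}
\item[(H1)] $\eta\in C^{0,1}([-1,1])$ and $0<\eta_1\le\eta\le\eta_2$ for some constants $\eta_1,\eta_2$.
\item[(H2)] $J\in W^{1,1}_{loc}(\mathbb{R}^d)$.
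\item[(H3)] $m\in C^{0,1}([-1,1])$ and $m(\pm1)=0$.
\item[(H4)] $\lambda=mF''$ extends continuously to $[-1,1]$, and $\lambda\ge\lambda_0$ for a constant $\lambda_0>0$.
\item[(H5)] $\lambda\in C^{0,1}([-1,1])$. Moreover, either $J\in W^{2,1}_{loc}(\mathbb{R}^d)$, or $J\in C^1(\mathbb{R}^d\setminus\{0\})$ and $|x|^{d-1}|\nabla J(x)|$ is bounded on bounded sets.
\end{description}

\begin{defn}
A strong solution to \eqref{S1}-\eqref{S4} on $[0,T]$ is a triplet $[\uvec,\pi,\varphi]$ with
\begin{align*}
&\uvec\in L^2(0,T;V_{div})\,,\qquad \pi\in L^2(0,T;H^2(\Omega)\cap V_0)\,,\\
&\varphi\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;H)\,,\qquad|\varphi|\le1\,,
\end{align*}
which satisfies \eqref{S1}-\eqref{S4} almost everywhere.
\end{defn}

From now on $\alpha$ is the exponent of Proposition \ref{DG} for $a_1=1/\eta_2$ and $a_2=1/\eta_1$, and
\[
\theta:=\frac{1-\alpha}{2}\in\Big(0,\frac12\Big)\,.
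\]

\begin{thm}\label{main}
Let $d=2,3$, assume \textbf{(H1)}-\textbf{(H5)}, and let $\varphi_0\in V$ with $|\varphi_0|\le1$. For every $T>0$ there is a strong solution to \eqref{S1}-\eqref{S4} on $[0,T]$ such that
\begin{align*}
&\uvec\in L^{1/\theta}(0,T;V_{div})\cap L^{1/\theta^2}(0,T;L^4(\Omega)^d)\cap L^\infty(0,T;G_{div})\,,\\
&\pi\in L^{1/\theta}(0,T;H^2(\Omega))\cap L^{1/\theta^2}(0,T;W^{1,4}(\Omega))\cap L^\infty(0,T;V_0\cap C^\alpha(\overline\Omega))\,.
\end{align*}
\end{thm}

\begin{oss}
Theorem \ref{main} contains \cite[Theorem 4.1]{CFG}. The time exponents there are $4(1-\theta)$ and $4(1-\theta)/\theta$, for some $\theta\in(0,1/2)$. They do not exceed $1/\theta$ and $1/\theta^2$, because $4\theta(1-\theta)\le1$. The hypotheses made there on $\eta$, $m$, $F$ and $\varphi_0$ include ours. The kernel is there either in $W^{2,1}_{loc}(\mathbb{R}^d)$ or admissible in the sense of \cite{BRB}. An admissible kernel belongs to $W^{1,1}_{loc}(\mathbb{R}^d)\cap C^3(\mathbb{R}^d\setminus\{0\})$ and satisfies $|D^3J(x)|\le C|x|^{-d-1}$. Integrating twice along rays gives $|\nabla J(x)|\le C_R|x|^{1-d}$ for $0<|x|\le R$, as required in \textbf{(H5)}.
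\end{oss}

We first study Darcy's law for a given $\varphi$, and then construct the solution. Constants $C$ depend only on $\Omega$, $\eta$, $J$, $m$ and $\lambda$.

\subsection{A weighted estimate for Darcy's law}

Let $\tau(s):=\max\{-1,\min\{s,1\}\}$, and extend $\eta$, $m$, $\lambda$ to $\mathbb{R}$ by composing them with $\tau$. Then $m$ vanishes outside $(-1,1)$, and $B$ is a bi-Lipschitz $C^1$ diffeomorphism of $\mathbb{R}$. For $\varphi\in H$ set
\[
\Kvec(\varphi):=\nabla J\ast\tau(\varphi)\,,\qquad \fvec(\varphi):=\tau(\varphi)\Kvec(\varphi)\,,\qquad \gvec(\varphi):=m(\varphi)\Kvec(\varphi)\,.
\]
Note that $\Kvec(\varphi)$ is the gradient of $J\ast\tau(\varphi)\in V$. By \textbf{(H2)}, \textbf{(H3)} and Young's inequality for convolutions,
\begin{align}
&|\Kvec(\varphi)|+|\fvec(\varphi)|+|\gvec(\varphi)|\le C\qquad\text{a.e. in }\Omega\,,\label{bdd}\\
&\|\fvec(\varphi_1)-\fvec(\varphi_2)\|+\|\gvec(\varphi_1)-\gvec(\varphi_2)\|\le C\|\varphi_1-\varphi_2\|\,.\label{lip}
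\end{align}

\begin{lem}\label{darcy}
For every $\varphi\in H$ there is a unique pair $[\uvec,\pi]\in G_{div}\times V_0$ such that
\begin{equation}\label{D}
\eta(\varphi)\uvec+\nabla\pi=\fvec(\varphi)\,.
\end{equation}
It satisfies
\begin{align}
&\|\uvec\|+\|\pi\|_V+\|\pi\|_{C^\alpha(\overline\Omega)}\le C\,,\label{D1}\\
&\|v\uvec\|\le C\|v\|^\alpha\|v\|_V^{1-\alpha}\,,\qquad (v\uvec,\nabla v)=0\,,\qquad\forall v\in V\,.\label{key}
\end{align}
The pairs corresponding to $\varphi_1,\varphi_2\in V$ satisfy
\begin{equation}\label{D2}
\|\uvec_1-\uvec_2\|+\|\pi_1-\pi_2\|_V\le C\|\varphi_1-\varphi_2\|^\alpha\|\varphi_1-\varphi_2\|_V^{1-\alpha}\,.
\end{equation}
\end{lem}

\begin{proof}
The Lax-Milgram theorem gives a unique $\uvec\in G_{div}$ such that $\fvec(\varphi)-\eta(\varphi)\uvec$ is orthogonal to $G_{div}$, that is, equal to $\nabla\pi$ for a unique $\pi\in V_0$. It also gives $\|\uvec\|+\|\pi\|_V\le C\|\fvec(\varphi)\|$. Since $(\fvec(\varphi)-\nabla\pi)/\eta(\varphi)\in G_{div}$, Proposition \ref{DG} applies with $a=1/\eta(\varphi)$ and $\hvec=\fvec(\varphi)/\eta(\varphi)$. This proves \eqref{D1}.

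Let $0<r\le1$. Extending $\pi$ to $\mathbb{R}^d$ with the same H\"older seminorm and mollifying at scale $r$, we obtain a smooth function $\pi_r$ with
\[
|\pi-\pi_r|\le Cr^\alpha\,,\qquad|\nabla\pi_r|\le Cr^{\alpha-1}\qquad\text{in }\Omega\,.
\]
Take $v\in C^1(\overline\Omega)$, $v\not\equiv0$, and multiply \eqref{D} by $v^2\uvec$. As $\uvec$ is orthogonal to $\nabla\big((\pi-\pi_r)v^2\big)$, we get
\[
\int_\Omega\eta(\varphi)v^2|\uvec|^2dx=\big(v(\fvec(\varphi)-\nabla\pi_r)+2(\pi-\pi_r)\nabla v,\ v\uvec\big)\,.
\]
Hence $\|v\uvec\|\le C(r^{\alpha-1}\|v\|+r^\alpha\|\nabla v\|)$, and the choice $r=\|v\|/\|v\|_V$ gives the inequality in \eqref{key}. Also, $2(v\uvec,\nabla v)=(\uvec,\nabla (v^2))=0$. Both statements extend to $v\in V$ by density.

Finally, we have
\begin{equation}\label{Ddiff}
\eta(\varphi_1)(\uvec_1-\uvec_2)+\nabla(\pi_1-\pi_2)=\fvec(\varphi_1)-\fvec(\varphi_2)-\big(\eta(\varphi_1)-\eta(\varphi_2)\big)\uvec_2\,.
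\end{equation}
The Lax-Milgram estimate bounds the left hand side of \eqref{D2} by $C\|\varphi_1-\varphi_2\|+C\|(\varphi_1-\varphi_2)\uvec_2\|$, and we conclude by \eqref{key}.
\end{proof}

Applying \eqref{key} to each component of a vector field, we also obtain
\begin{equation}\label{keyv}
\big\|\,|\uvec|\,|\vvec|\,\big\|\le C\|\vvec\|^\alpha\|\vvec\|_V^{1-\alpha}\,,\qquad\forall\vvec\in V^d\,.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

In terms of $w=B(\varphi)$, equation \eqref{S2} multiplied by $\lambda(\varphi)$ reads
\begin{equation}\label{weq}
w_t+\uvec\cdot(\qvec+\gvec(\varphi))=\lambda(\varphi)\dive\qvec\,,\qquad\qvec=\nabla w-\gvec(\varphi)\,.
\end{equation}
We discretize this form of the equation. Assumption \textbf{(H5)} is used only in Step 5.

\bigskip

\textbf{Step 1. Approximating problem.}
Let $W_n$ be the span of the first $n$ eigenfunctions of the Neumann Laplacian, and let $P_n$ be the orthogonal projector of $H$ onto $W_n$. Let $\Pi_n$ be the orthogonal projector of $H^d$ onto $G_{div}\oplus\nabla W_n$. For every $\vvec\in H^d$,
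\begin{equation}\label{proj}
\dive\Pi_n\vvec\in W_n\,,\qquad\Pi_n\vvec\cdot\nvec=0\,,\qquad\curl\Pi_n\vvec=\curl\vvec\,.
\end{equation}
The first two properties hold for all fields in $G_{div}$ and in $\nabla W_n$. The third holds because $\vvec-\Pi_n\vvec$ is orthogonal to $G_{div}$, and is therefore a gradient. Moreover $\Pi_n\vvec\to\vvec$ in $H^d$, since $\bigcup_nW_n$ is dense in $V$.

For $w_n\in W_n$ define
\[
\varphi_n:=B^{-1}(w_n)\,,\qquad\gvec_n:=\gvec(\varphi_n)\,,\qquad\qvec_n:=\Pi_n(\nabla w_n-\gvec_n)=\nabla w_n-\Pi_n\gvec_n\,,
\]
and let $\uvec_n$ be the velocity associated with $\varphi_n$ by Lemma \ref{darcy}. We look for $w_n=w_n(t)$ such that $w_n(0)=P_nB(\varphi_0)$ and
\begin{equation}\label{gal}
(w_n',\psi)+\big(\uvec_n\cdot(\qvec_n+\gvec_n),\psi\big)=\big(\lambda(\varphi_n)\dive\qvec_n,\psi\big)\,,\qquad\forall\psi\in W_n\,.
\end{equation}
By \eqref{lip} and \eqref{D2}, the fields $\gvec_n$, $\qvec_n$, $\uvec_n\in H^d$ depend continuously on $w_n\in W_n$. So do $\dive\qvec_n\in W_n$ and $\lambda(\varphi_n)\in H$, and every $\psi\in W_n$ is bounded. Thus \eqref{gal} is a system of ordinary differential equations in normal form with a continuous right hand side. Peano's theorem gives a maximal solution $w_n\in C^1([0,T_n);W_n)$.

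\bigskip

\textbf{Step 2. The flux estimate.}
From $\nabla w_n=\qvec_n+\Pi_n\gvec_n$ and \eqref{bdd} we get
\begin{equation}\label{grad}
\lambda_0\|\nabla\varphi_n\|\le\|\nabla w_n\|\le\|\qvec_n\|+C\,.
\end{equation}
By \eqref{proj} and \eqref{curl},
\[
\curl\qvec_n=-\curl\gvec_n=-\nabla m(\varphi_n)\wedge\Kvec(\varphi_n)\,,
\]
so that $\|\curl\qvec_n\|\le C(1+\|\qvec_n\|)$. Proposition \ref{FG} yields $\qvec_n\in V^d$ and
\begin{equation}\label{qV}
\|\qvec_n\|_V\le C\big(1+\|\qvec_n\|+\|\dive\qvec_n\|\big)\,.
\end{equation}
Using \eqref{keyv}, \eqref{D1}, \eqref{qV} and Young's inequality, we bound the convective term by
\begin{equation}\label{conv}
\|\uvec_n\cdot(\qvec_n+\gvec_n)\|\le C\|\qvec_n\|^\alpha\|\qvec_n\|_V^{1-\alpha}+C\le\frac{\lambda_0}{4}\|\dive\qvec_n\|+C\big(1+\|\qvec_n\|\big)\,.
\end{equation}
By \eqref{lip} we have $\|\gvec_n(t)-\gvec_n(s)\|\le C\|w_n(t)-w_n(s)\|$. Hence $\gvec_n$ and $\qvec_n$ are locally Lipschitz in time with values in $H^d$. Taking $\psi=w_n'$ in \eqref{gal} we find, for almost every $t$,
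\begin{equation}\label{wt}
\|\gvec_n'\|\le C\|w_n'\|\,,\qquad\|w_n'\|\le C\big(1+\|\qvec_n\|+\|\dive\qvec_n\|\big)\,.
\end{equation}

Since $\Pi_n\qvec_n=\qvec_n$ and $\qvec_n\cdot\nvec=0$,
\[
\frac12\frac{d}{dt}\|\qvec_n\|^2=(\nabla w_n'-\gvec_n',\qvec_n)=-(w_n',\dive\qvec_n)-(\gvec_n',\qvec_n)\,.
\]
By \eqref{proj} we may take $\psi=\dive\qvec_n$ in \eqref{gal}. This gives
\[
\frac12\frac{d}{dt}\|\qvec_n\|^2+\lambda_0\|\dive\qvec_n\|^2\le\|\uvec_n\cdot(\qvec_n+\gvec_n)\|\,\|\dive\qvec_n\|+\|\gvec_n'\|\,\|\qvec_n\|\,.
\]
Inserting \eqref{conv} and \eqref{wt}, and using Young's inequality, we arrive at
\begin{equation}\label{flux}
\frac{d}{dt}\|\qvec_n\|^2+\lambda_0\|\dive\qvec_n\|^2\le C\big(1+\|\qvec_n\|^2\big)\,.
\end{equation}
Moreover $\|\qvec_n(0)\|\le\|\nabla B(\varphi_0)\|+C$. Gronwall's lemma and \eqref{wt} show that $w_n$ stays bounded on bounded time intervals, so $T_n=\infty$. In view of \eqref{grad}, \eqref{qV} and \eqref{wt}, they also show that
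\begin{equation}\label{unif}
\begin{aligned}
&\{w_n\}\text{ is bounded in }L^\infty(0,T;V)\cap H^1(0,T;H)\,,\\
&\{\qvec_n\}\text{ is bounded in }L^\infty(0,T;H^d)\cap L^2(0,T;V^d)\,.
\end{aligned}
\end{equation}

\bigskip

\textbf{Step 3. Passage to the limit.}
Along a subsequence, $w_n\rightharpoonup w$ and $\qvec_n\rightharpoonup\qvec$ weakly star in the spaces of \eqref{unif}, and $w_n\to w$ in $C([0,T];H)$ by the Arzel\`a-Ascoli theorem. In particular $\qvec\cdot\nvec=0$. The function $\varphi:=B^{-1}(w)$ belongs to $L^\infty(0,T;V)\cap H^1(0,T;H)$, and $\varphi(0)=\varphi_0$.

Let $[\uvec(t),\pi(t)]$ be the pair associated with $\varphi(t)$ by Lemma \ref{darcy}. By \eqref{D2} it is continuous in time with values in $G_{div}\times V_0$. Since $\varphi_n\to\varphi$ in $C([0,T];H)$ with a uniform bound in $V$, \eqref{lip}, \eqref{D2} and dominated convergence give
\[
\uvec_n\to\uvec\,,\qquad\gvec_n\to\gvec(\varphi)\,,\qquad\Pi_n\gvec_n\to\gvec(\varphi)\,,\qquad\lambda(\varphi_n)\to\lambda(\varphi)
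\]
strongly in $L^2(Q_T)$. Hence $\qvec=\nabla w-\gvec(\varphi)$.

Each product in \eqref{gal} has one factor converging strongly and one converging weakly in $L^2(Q_T)$. We can therefore pass to the limit against $\chi(t)\psi(x)$, for fixed $\chi\in C_c(0,T)$ and $\psi\in\bigcup_kW_k$. These functions span a dense subspace of $L^2(Q_T)$, and $\uvec\cdot(\qvec+\gvec(\varphi))\in L^2(Q_T)$ by \eqref{keyv}. Thus \eqref{weq} holds almost everywhere. Dividing by $\lambda(\varphi)$ we obtain
\[
\varphi_t+\uvec\cdot\nabla\varphi=\dive\qvec\qquad\text{in }L^2(Q_T)\,.
\]

Multiply this equation by $v:=\varphi-\tau(\varphi)$. Both $v$ and $\nabla v$ vanish almost everywhere on $\{|\varphi|\le1\}$. On $\{|\varphi|>1\}$ we have $\nabla v=\nabla\varphi$ and $\gvec(\varphi)=\mathbf{0}$. The convective term equals $(v\uvec,\nabla v)$, which vanishes by \eqref{key}. Hence
\[
\frac12\frac{d}{dt}\|v\|^2=-\int_\Omega\lambda(\varphi)|\nabla v|^2dx\le0\,.
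\]
As $v(0)=0$, we conclude that $|\varphi|\le1$. The truncation is thus inactive, and $[\uvec,\pi,\varphi]$ solves \eqref{S1}-\eqref{S4}. The $L^\infty$-in-time bounds for $\uvec$ and $\pi$ are given by \eqref{D1}.

\bigskip

\textbf{Step 4. Regularity of the velocity.}
By \eqref{S1}, \eqref{S2} and \eqref{bdd},
\begin{equation}\label{ptw}
|\nabla\varphi|\le C(1+|\qvec|)\,,\qquad|\nabla\pi|\le C(1+|\uvec|)\,.
\end{equation}
Set $h:=(1+|\qvec|)(1+|\uvec|)$. Since $1-\alpha=2\theta$, \eqref{D1} and \eqref{keyv} give $\|h\|\le C(1+\|\qvec\|^\alpha\|\qvec\|_V^{2\theta})$. Therefore $h\in L^{1/\theta}(0,T;H)$. Write $\Kvec=\Kvec(\varphi)$, solve \eqref{S1} for $\uvec$ and apply \eqref{curl}. We find
\[
\curl\uvec=\nabla\Big(\frac{\varphi}{\eta(\varphi)}\Big)\wedge\Kvec-\nabla\Big(\frac{1}{\eta(\varphi)}\Big)\wedge\nabla\pi\,,
\]
so that $|\curl\uvec|\le Ch$. Proposition \ref{FG} yields $\uvec\in L^{1/\theta}(0,T;V_{div})$.

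We can now take $\vvec=\uvec$ in \eqref{keyv}, and obtain $\|\uvec\|_{L^4(\Omega)}\le C\|\uvec\|_V^\theta$. Thus $\uvec\in L^{1/\theta^2}(0,T;L^4(\Omega)^d)$ and, by \eqref{ptw}, $\pi\in L^{1/\theta^2}(0,T;W^{1,4}(\Omega))$.

\bigskip

\textbf{Step 5. Second derivatives of $\pi$ and $\varphi$.}
We claim that $\Kvec\in L^\infty(0,T;V^d)$. If $J\in W^{2,1}_{loc}(\mathbb{R}^d)$, this follows from Young's inequality. In the other case of \textbf{(H5)}, we let the derivative fall on the extension of $\varphi$ by zero. This gives
\[
\partial_i\Kvec(x)=(\nabla J\ast\partial_i\varphi)(x)-\int_\Gamma\nabla J(x-y)\,\varphi(y)\,n_i(y)\,d\Gamma(y)\qquad\text{in }\mathcal{D}'(\Omega)\,.
\]
The $L^2$ norm of the first term is at most $C\|\nabla\varphi\|$. With $\delta(x):=\operatorname{dist}(x,\Gamma)$, the second term is bounded by
\[
C\int_\Gamma|x-y|^{1-d}d\Gamma(y)\le C\delta(x)^{-1/4}\int_\Gamma|x-y|^{5/4-d}d\Gamma(y)\le C\delta(x)^{-1/4}\,,
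\]
because $|\varphi|\le1$ and $d-5/4<\dim\Gamma$. Since $\delta^{-1/4}\in H$, the claim follows.

Differentiating $\nabla\pi=\varphi\Kvec-\eta(\varphi)\uvec$, $\nabla w=\qvec+m(\varphi)\Kvec$ and $\nabla\varphi=\nabla w/\lambda(\varphi)$, we obtain
\begin{align*}
|\nabla^2\pi|&\le C\big(h+|\nabla\Kvec|+|\nabla\uvec|\big)\,,\\
|\nabla^2w|&\le C\big(|\nabla\qvec|+|\nabla\varphi|+|\nabla\Kvec|\big)\,,\\
|\nabla^2\varphi|&\le C\big(|\nabla^2w|+|\nabla w|^2\big)\,.
\end{align*}
The first inequality gives $\pi\in L^{1/\theta}(0,T;H^2(\Omega))$, and the second gives $w\in L^2(0,T;H^2(\Omega))$. As $w$ is bounded, the third one and \eqref{GN} give $\varphi\in L^2(0,T;H^2(\Omega))$. Theorem \ref{main} is proved. \qed

\section{Existence and uniqueness of weak solutions}\label{sec:weak}

This section records some further consequences of Lemma \ref{darcy}.

\begin{defn}
A weak solution to \eqref{S1}-\eqref{S4} on $[0,T]$ is a triplet with $[\uvec,\pi]\in L^2(0,T;G_{div}\times V_0)$, $\varphi\in L^2(0,T;V)\cap H^1(0,T;V')$ and $|\varphi|\le1$, which satisfies \eqref{S1}, \eqref{S4} and, almost everywhere in $(0,T)$,
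\begin{equation}\label{weak}
\langle\varphi_t,\psi\rangle+(\nabla B(\varphi),\nabla\psi)=(\gvec(\varphi)+\varphi\uvec,\nabla\psi)\,,\qquad\forall\psi\in V\,.
\end{equation}
\end{defn}

This is the notion of \cite[Definition 3.1]{CFG}, where the pressure is $\pi-\varphi\,J\ast\varphi$ minus its mean.

\begin{thm}\label{weakthm}
Let $d=2,3$ and $T>0$, and assume \textbf{(H1)}-\textbf{(H4)}. For every measurable $\varphi_0$ with $|\varphi_0|\le1$ there is a weak solution on $[0,T]$. Let $[\uvec,\pi,\varphi]$ denote the difference of two weak solutions $[\uvec_i,\pi_i,\varphi_i]$, $i=1,2$.
\begin{description}
\item[(i)] If $\lambda$ is constant then, with $\Lambda$ independent of the two solutions,
\begin{equation}\label{stab}
\|\uvec\|_{L^2(0,T;G_{div})}+\|\pi\|_{L^2(0,T;V_0)}+\|\varphi\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\le\Lambda\|\varphi(0)\|\,.
\end{equation}
\item[(ii)] If $d=2$, $\lambda$ is Lipschitz and $\varphi_2\in L^2(0,T;H^2(\Omega))$, then \eqref{stab} holds with $\Lambda$ depending also on the norm of $\varphi_2$ in this space.
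\item[(iii)] If $\eta$ is constant, then \eqref{stab} holds with $\varphi$ measured in $L^\infty(0,T;V')\cap L^2(0,T;H)$ and $\varphi(0)$ measured in $V'$.
\end{description}
\end{thm}

\begin{proof}
Choose $\varphi_{0k}\in V$ with $|\varphi_{0k}|\le1$ and $\varphi_{0k}\to\varphi_0$ in $H$. Steps 1-3 above give corresponding solutions $[\uvec_k,\pi_k,\varphi_k]$. Taking $\psi=\varphi_k$ in \eqref{weak} and using \eqref{key}, we get
\[
\frac12\frac{d}{dt}\|\varphi_k\|^2+\lambda_0\|\nabla\varphi_k\|^2\le C\|\nabla\varphi_k\|\,.
\]
Thus $\{\varphi_k\}$ is bounded in $L^2(0,T;V)$ and, by \eqref{weak} and \eqref{D1}, in $H^1(0,T;V')$. A subsequence converges weakly in these spaces and, by the Aubin-Lions lemma, strongly in $L^2(Q_T)$. By \eqref{D2} and H\"older's inequality, $[\uvec_k,\pi_k]$ converges strongly in $L^2(0,T;G_{div}\times V_0)$, while $B(\varphi_k)$ converges weakly in $L^2(0,T;V)$ and strongly in $L^2(Q_T)$. The limit is therefore a weak solution.

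Now consider two weak solutions. The difference of the fields on the right hand side of \eqref{weak} is
\[
\mathbf{R}:=\gvec(\varphi_1)-\gvec(\varphi_2)+\varphi_1\uvec+\varphi\,\uvec_2\,.
\]
By \eqref{lip}, \eqref{key} and \eqref{D2}, $\|\mathbf{R}\|\le C\|\varphi\|^\alpha\|\varphi\|_V^{1-\alpha}$. Testing the difference of the equations with $\varphi$ gives
\[
\frac12\frac{d}{dt}\|\varphi\|^2+\lambda_0\|\nabla\varphi\|^2\le C\|\varphi\|^\alpha\|\varphi\|_V^{2-\alpha}+\big|\big((\lambda(\varphi_1)-\lambda(\varphi_2))\nabla\varphi_2,\nabla\varphi\big)\big|\,.
\]
In case (i) the last term vanishes. In case (ii), Ladyzhenskaya's inequality bounds it by $C\|\nabla\varphi_2\|_{L^4(\Omega)}\|\varphi\|^{1/2}\|\varphi\|_V^{3/2}$. Young's inequality yields
\[
\frac{d}{dt}\|\varphi\|^2+\lambda_0\|\nabla\varphi\|^2\le C(1+\kappa)\|\varphi\|^2\,,
\]
where $\kappa=0$ in case (i) and $\kappa=\|\nabla\varphi_2\|_{L^4(\Omega)}^4$ in case (ii). By \eqref{GN}, $\kappa\in L^1(0,T)$. Gronwall's lemma and \eqref{D2} give \eqref{stab}.

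In case (iii), \eqref{Ddiff} gives $\|\uvec\|+\|\pi\|_V\le C\|\varphi\|$. Let $\psi$ solve $\psi-\Delta\psi=\varphi$ with $\nabla\psi\cdot\nvec=0$, so that $\|\psi\|_V=\|\varphi\|_{V'}$ and $\|\psi\|_{H^2(\Omega)}\le C\|\varphi\|$. We test with $\psi$ and apply \eqref{keyv} to $\uvec_2$ and $\nabla\psi$, obtaining
\[
\frac12\frac{d}{dt}\|\varphi\|_{V'}^2+\big(B(\varphi_1)-B(\varphi_2),\varphi-\psi\big)=(\mathbf{R},\nabla\psi)\le C\|\varphi\|_{V'}^\alpha\|\varphi\|^{2-\alpha}\,.
\]
The second term on the left is at least $\lambda_0\|\varphi\|^2-C\|\varphi\|\,\|\varphi\|_{V'}$. We conclude again by Young's inequality and Gronwall's lemma.
\end{proof}

\begin{oss}
Parts (ii) and (iii) are known from \cite[Theorems 6.1 and 6.2]{CFG}. Part (i) covers the reference case \eqref{ref} with variable viscosity. In \cite{CFG} this estimate requires one of the solutions to be strong and, if $d=3$, that $\alpha>1/5$. Uniqueness of weak solutions was left open there in both dimensions.
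\end{oss}

\section{Concluding remarks}\label{sec:rem}

The proof uses $F$ only through $\lambda$, and it uses the degeneracy of $m$ only to obtain $|\varphi|\le1$. This is why the monotonicity assumptions on $m$ and $F''$, the symmetry of $J$ and the entropy condition on $\varphi_0$ imposed in \cite{CFG} can be dropped.

De Giorgi's theorem enters once, in \eqref{D1}, to give the H\"older bound on $\pi$ that is itself part of the statement of Theorem \ref{main}. Any positive exponent $\alpha$ suffices, both for existence and for uniqueness. In particular, the higher regularity results \cite[Theorems 4.2 and 5.1]{CFG} play no role here, and we have not revisited them.

\end{document}
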